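\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Li}{Li}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\VS}{\mathrm{VS}}
\newcommand{\N}{\mathrm{N}}

\begin{document}

\title[]{On Euler systems for the multiplicative group\\ and their twists in algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

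\begin{abstract}
Over every number field we construct Euler systems of units whose Tate twists come from algebraic $K$-theory at all primes simultaneously, and we prove archimedean and arithmetic uniqueness theorems for such systems. Over $\QQ$ this gives a sharp characterization of the distribution $1-\zeta$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Coleman \cite{coleman} showed that cyclotomic units can be recognized among norm coherent sequences by their archimedean size. This led him to conjecture that every circular distribution is, up to torsion, a multiple of $\zeta\mapsto 1-\zeta$ by an element of a completed integral group ring.

Burns, Daoud, Sano and Seo \cite{bdss} extended the conjecture to any number field $K$. They constructed a module of `basic' Euler systems from determinants of cohomology complexes, and predicted that it contains essentially all Euler systems of the appropriate rank. Coleman's conjecture has since been proved by Bullach, Burns, Daoud and Seo \cite{bbds}. For recent work on $p$-adic Euler systems see \cite{rigid}.

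Such a classification describes an uncountable module, and does not say which of its elements is the system of Stark elements. In this article we study that question.

The conjectures of Kato \cite{kato} and of Burns, Kurihara and Sano \cite{bks} suggest where to look. They predict that the twists, in the sense of Soul\'e, of the Stark system are the $p$-adic realizations of classes in the groups $K_{2j+1}$ that do not depend on $p$. We call a basic system with this property \emph{motivic}. To our knowledge, the only non-zero examples among systems of units have so far come from cyclotomic and elliptic units. We shall prove the following.

\begin{itemize}
\item Motivic systems exist over every number field, and can be chosen to be bases at any given finite set of primes. The normalized regulator of the $j$-th twist can be taken to be at most $j!^{1+o(1)}$ (Theorem \ref{exist}).
\item Any two motivic systems whose normalized regulators grow subexponentially are proportional at each character (Theorem \ref{arch}). The normalized regulators of the Stark system are predicted to be bounded.
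\item A motivic system that is a basis at all primes is unique up to an explicit group, with no archimedean hypothesis. Over the cyclotomic extension of $K$ there are at most four such systems (Theorem \ref{arith}).
\item A motivic circular distribution whose regulators are $O(j!^{2-\epsilon})$ is an integer power of $1-\zeta$, up to roots of unity. The exponent $2$ is optimal (Theorem \ref{Qthm}).
\end{itemize}

These results fall short of a proof of Stark's conjecture. For general $K$ we do not prove that a non-zero motivic system of subexponential growth exists, or one that is a basis at all primes. Nor do we relate the regulators of the systems we construct to $L$-values.

Several of the techniques have earlier sources. Integer sequences that satisfy the Kummer congruences at all primes occur in topology, and their abundance goes back to Adams and Clarke \cite{ac}; see also Naumann and Sprang \cite{ns}. Theorem \ref{exist} is an equivariant and quantitative form of this phenomenon. Proposition \ref{hankel} uses the classical Hankel determinant method of Borel and P\'olya. The Kummer theory in Proposition \ref{units} is of the kind used for the support problem by Corrales-Rodrig\'a\~nez and Schoof \cite{cs}.

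\subsection{Notation}

\subsubsection{Arithmetic}
We fix a number field $K$ and an abelian extension $\cK/K$ that contains all roots of unity. The main examples are $K^{\rm ab}$ and $K(\mu_\infty)$. We put $G:=\Gal(\cK/K)$ and write $\kappa=(\kappa_p)_p:G\to\hZ^\times$ for the cyclotomic character, which has open image. We set
\[ H:=\{g\in G \mid \kappa(g)=\pm1\}. \]

Let $\Omega$ be the set of finite extensions of $K$ in $\cK$ that ramify at some finite place. For $E$ in $\Omega$ we put $G_E:=\Gal(E/K)$, and $S(E)$ denotes the set of places of $K$ that are archimedean or ramify in $E$. For any finite extension $E$ of $K$ in $\cK$ and any $j\ge0$ there is a continuous surjective ring homomorphism
\[ \tw_{E,j}:\hZ[[G]]\to\hZ[G_E],\qquad g\mapsto\kappa(g)^{-j}\,g|_E. \]

A \emph{character} is a continuous homomorphism $\chi:G\to\CC^\times$. Its values generate the ring of integers $\cO_\chi$ of a cyclotomic field $\QQ(\chi)$. For $\lambda$ in $\hZ[[G]]$ we put
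\[ \lambda(\chi,j):=\chi(\tw_{E,j}(\lambda))\in\hZ\otimes\cO_\chi, \]
where $E$ is any field such that $\chi$ factors through $G_E$. We regard elements of completed group rings as measures.

\subsubsection{Algebra}
Let $F$ be a number field with ring of integers $\cO$. A \emph{metrized line} is an invertible $\cO$-module $L$ with a norm $|\cdot|_\sigma$ on $\CC\otimes_{\cO,\sigma}L$ for each embedding $\sigma:F\to\CC$. The norms are required to be compatible with complex conjugation and to satisfy
\[ \prod_\sigma|x|_\sigma=[L:\cO x]\qquad(0\ne x\in L). \]
We put $\|x\|:=\max_\sigma|x|_\sigma$. The ring $\cO$ is a metrized line, and so is any tensor product of metrized lines. For a natural number $m$ one has
\begin{equation}\label{liouville}
0\ne x\in mL\ \Longrightarrow\ \|x\|\ge m.
\end{equation}

By Minkowski's theorem, $L$ contains a non-zero $x$ with $\|x\|$ bounded in terms of $F$ alone. Considering the sublattice $\cO x$, we see that the covering radius of $L$ in $\RR\otimes L$ is also bounded in terms of $F$ alone.

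\section{Statement of the main results}

\subsection{Motivic systems}
For $E$ in $\Omega$ let $D_0(E)$ be the determinant over $\ZZ[G_E]$ of the complex $C_{E,S(E)}$ of \cite[\S3.1]{bdss}. This complex has the $S(E)$-units of $E$ as its cohomology in degree zero. The inverse limit of the modules $D_0(E)$ is the module $\VS(\cK/K)$ of vertical determinantal systems. When $\cK=K^{\rm ab}$, each of its elements gives a basic Euler system by \cite[\S3.3]{bdss}. We shall work in the larger module
\[ M:=\varprojlim_{E\in\Omega}\hZ\otimes D_0(E)=\prod_pM_p. \]
It is free of rank one over $\hZ[[G]]$ by \cite[Prop. 3.7]{bdss} and its proof.

For $j>0$ let $Y_j(E)$ be the coinvariants of complex conjugation on $\bigoplus_{E\to\CC}(2\pi i)^j\QQ$, and put
\[ \Delta_j(E):=\Det_{\QQ[G_E]}(\QQ\otimes K_{2j+1}(E))\otimes_{\QQ[G_E]}\Det^{-1}_{\QQ[G_E]}(Y_j(E)). \]
In \S\ref{twists} we recall how Soul\'e twisting and the $p$-adic Chern character give maps $M_p\to\QQ_p\otimes\Delta_j(E)$, and we verify the following standard properties.

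\begin{proposition}\label{structure}
For $j>0$ there is an invertible $\ZZ[G_E]$-submodule $D_j(E)$ of $\Delta_j(E)$ such that $M_p$ has image $\ZZ_p\otimes D_j(E)$ for every $p$. Thus, for every $j\geq0$, one has a surjective $\tw_{E,j}$-semilinear map
\[ M\to\hZ\otimes D_j(E),\qquad z\mapsto z_{E,j}. \]
For $E\subseteq E'$ these maps are compatible with natural isomorphisms $\ZZ[G_E]\otimes_{\ZZ[G_{E'}]}D_j(E')\cong D_j(E)$.
\end{proposition}

\begin{definition}
An element $z$ of $M$ is a \emph{motivic system} if $z_{E,j}$ belongs to $D_j(E)$ for all $E$ in $\Omega$ and all $j\ge0$. It is \emph{primitive at $p$} if it generates $M_p$, and \emph{primitive} if it generates $M$.
\end{definition}

The condition for $j=0$ says that $z$ belongs to $\VS(\cK/K)$. For $j>0$ it says that a single element of $\Delta_j(E)$ gives the $j$-th twist of $z$ at every prime.

For a character $\chi$ of $G_E$, the invertible $\cO_\chi$-module $D_j(\chi):=\cO_\chi\otimes_{\ZZ[G_E]}D_j(E)$ is independent of $E$. A motivic system $z$ has a component $z_j(\chi)$ in $D_j(\chi)$.

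For $j>0$, Borel's theorem \cite{borel} shows that the regulator induces an isomorphism $\RR\otimes\Delta_j(E)\cong\RR[G_E]$. This gives a norm on $\CC\otimes_{\cO_\chi,\sigma}D_j(\chi)$ for each $\sigma$. We multiply all of these norms by the one positive constant that makes $D_j(\chi)$ a metrized line. Thus $\|z_j(\chi)\|$ is the regulator of $z_j(\chi)$, normalized by the covolume of $D_j(\chi)$, and its definition involves no $L$-function. We give $D_0(\chi)$ any structure of metrized line, and we set
\[ e(z,\chi):=\limsup_{j\to\infty}\frac{\log^+\|z_j(\chi)\|}{j\log j}. \]

\begin{remark}\label{katorem}
Kato's conjecture \cite{kato} predicts a primitive motivic system whose regulators are the leading terms of the $L$-series of $E/K$ at $s=-j$. Galois conjugate characters have the same conductor and the same gamma factors, and their $L$-values at $j+1$ tend to $1$. By the functional equation, $\|z_j(\chi)\|$ would therefore be bounded in $j$ for this system.
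\end{remark}

\subsection{The main results}
The first result is an unconditional existence theorem.

\begin{theorem}\label{exist}\
\begin{itemize}
\item[(i)] For every finite set $\Sigma$ of primes there is a motivic system $z$ that is primitive at each $p$ in $\Sigma$ and satisfies $e(z,\chi)\le1$ for every character $\chi$.
\item[(ii)] For every $E$ in $\Omega$, every element of $D_0(E)$ is the component $z_{E,0}$ of a motivic system $z$ that satisfies $e(z,\chi)\le1$ for every $\chi$. In particular, such systems are dense in $M$.
\end{itemize}
\end{theorem}

If $\Sigma$ is non-empty, then every component $z_j(\chi)$ of the system in (i) is non-zero. The next result is an archimedean characterization that holds over every number field.

\begin{theorem}\label{arch}
Let $z$ and $z'$ be motivic systems, and let $\chi$ be a character for which $\log^+\|z_j(\chi)\|$ and $\log^+\|z'_j(\chi)\|$ are both $o(j)$. Then for each $r$ in $\{0,1\}$ there is a non-zero pair $(\alpha,\beta)$ in $\QQ(\chi)^2$ such that
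\[ \alpha z_j(\chi)+\beta z'_j(\chi)=0\qquad\text{for all } j\ge0\text{ with }j\equiv r\ (\mathrm{mod}\ 2). \]
\end{theorem}

The conclusion includes $j=0$, and so applies to the associated Euler systems of units. For primitive systems the archimedean hypothesis can be dropped.

\begin{theorem}\label{arith}
Let $z$ be a primitive motivic system.
\begin{itemize}
\item[(i)] The primitive motivic systems are exactly the elements of $\ZZ[[H]]^\times\cdot z$. In particular, if $\cK=K(\mu_\infty)$, there are at most four of them.
\item[(ii)] Suppose that $e(z,\chi)=0$ for all $\chi$. Then the motivic systems $z'$ with $e(z',\chi)<1$ for all $\chi$ are exactly the elements of $\ZZ[[H]]\cdot z$.
\end{itemize}
\end{theorem}

By (i), the algebraic assertions in Kato's conjecture already determine the zeta elements of $K(\mu_\infty)/K$ at all non-positive integers, up to at most two signs. Since $\ZZ[[H]]\cdot z$ is not dense in $M$, Theorem \ref{exist}(ii) shows that the inequality in (ii) must be strict.

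For $K=\QQ$ there is a concrete statement that applies to all circular distributions. Recall that these are the Galois equivariant maps $f:\mu_\infty\setminus\{1\}\to\overline\QQ^\times$ with $\prod_{\alpha^a=\zeta}f(\alpha)=f(\zeta)$ for all $a\geq1$ and $\zeta\ne1$. If $\zeta$ has order $m>1$ and $j\ge1$, then Soul\'e's construction gives a class
\[ s_{p,j}(f,\zeta):=\Bigl(\sum_{\alpha^{p^n}=\zeta}f(\alpha)\otimes(\alpha^m)^{\otimes j}\Bigr)_n\in H^1(\QQ(\zeta),\QQ_p(j+1)). \]
We call $f$ \emph{motivic} if, for all $\zeta$ and $j$, there is an element $x_j(f,\zeta)$ of $\QQ\otimes K_{2j+1}(\QQ(\zeta))$ whose $p$-adic Chern character is $s_{p,j}(f,\zeta)$ for every $p$. We write $|x_j(f,\zeta)|$ for the largest absolute value of its Beilinson regulator at an embedding of $\QQ(\zeta)$ in $\CC$.

\begin{theorem}\label{Qthm}\
\begin{itemize}
\item[(i)] Let $f$ be a motivic circular distribution. Suppose that for each $\zeta$ there is a $\theta<2$ with $|x_j(f,\zeta)|=O(j!^\theta)$. Then there is an integer $n$ such that $f(\zeta)/(1-\zeta)^n$ is a root of unity for every $\zeta$.
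\item[(ii)] There is a motivic circular distribution $f$, not of this form, such that $|x_j(f,\zeta)|\le j!^{2+o(1)}$ for each $\zeta$.
\end{itemize}
\end{theorem}

\section{Twists of basic Euler systems}

\subsection{The proof of Proposition \ref{structure}}\label{twists}
Fix $E$ in $\Omega$ and a prime $p$, and let $S$ consist of $S(E)$ and the places above $p$. Consider the perfect complex of $\ZZ_p[G_E]$-modules
\[ C_E(j):=\mathrm{RHom}_{\ZZ_p}(\mathrm{R}\Gamma_c(\cO_{E,S},\ZZ_p(-j)),\ZZ_p)[-2], \]
with the contragredient action. For $j=0$ this is $\ZZ_p\otimes C_{E,S}$, by \cite[Rem. 3.4]{bdss}.

Let $C_\infty$ be the inverse limit of the complexes $C_{E(\mu_{p^n})}(0)$. It is perfect of Euler characteristic zero over $\Lambda:=\ZZ_p[[\Gal(E(\mu_{p^\infty})/K)]]$, and $M_p$ surjects onto its determinant. A generator of $\ZZ_p(1)$ gives the usual twisting isomorphism
\[ \ZZ_p[G_E]\otimes^{\mathrm L}_{\Lambda,\tw_{E,j}}C_\infty\cong C_E(j) \]
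(see \cite[\S1.6]{fk}). We obtain a semilinear surjection $M_p\to\Det_{\ZZ_p[G_E]}(C_E(j))$. It does not depend on the generator, because the Euler characteristic is zero.

Now let $j>0$. We use the following facts about $K$-groups (see \cite{soule} and \cite[Chap. VI]{weibel}). The groups $K_{2j+1}(E)$ and $K_{2j}(\cO_{E,S(E)})$ are finitely generated and finite respectively. The Chern characters
\[ \ZZ_p\otimes K_{2j+1}(E)\to H^1(\cO_{E,S},\ZZ_p(j+1)),\qquad \ZZ_p\otimes K_{2j}(\cO_{E,S(E)})\to H^2(\cO_{E,S},\ZZ_p(j+1)) \]
are defined and bijective for almost all $p$, and for every $p$ after tensoring with $\QQ_p$.

By Artin--Verdier duality, the cohomology of $\QQ_p\otimes C_E(j)$ is therefore $\QQ_p\otimes K_{2j+1}(E)$ in degree zero and $\QQ_p\otimes Y_j(E)$ in degree one. Passage to cohomology gives a map $t_{E,j}:M_p\to\QQ_p\otimes\Delta_j(E)$. We define the $p$-component of $z_{E,j}$ to be
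\[ \prod_{v\in S,\ v\nmid\infty}(1-\N v^j\,\Fr_v^{-1}e_v)^{-1}\cdot t_{E,j}(z), \]
where $e_v$ is the idempotent of the inertia group of $v$ in $G_E$. Each Euler factor here is a unit of $\QQ[G_E]$.

Suppose that $E$ is enlarged to $E'$, and hence $S$ to $S'$. In the transition map of $M$, each $v$ in $S'\setminus S$ contributes a two-term complex with differential $1-\Fr_v^{-1}$. Twisting changes this to $1-\N v^j\Fr_v^{-1}$. So, just as in the proof of \cite[Th. 3.8(i)]{bdss}, the element $t_{E',j}(z)$ projects to
\[ \prod_{v\in S'\setminus S}(1-\N v^j\Fr_v^{-1})\cdot t_{E,j}(z). \]
It follows that $z_{E',j}$ projects to $z_{E,j}$.

Finally fix $E$ and $j$. For almost all $p$ the ring $\ZZ_p[G_E]$ is regular, the above Euler factors are units in it, and $H^2(\cO_{E,S},\ZZ_p(j+1))$ vanishes. For almost all $p$ the image of $M_p$ is therefore the $p$-completion of one fixed lattice, namely that defined by $K_{2j+1}(E)$ and the natural lattice in $Y_j(E)$. The images of the modules $M_p$ are thus the completions of a lattice $D_j(E)$. Since each of them is free of rank one, $D_j(E)$ is invertible. This proves Proposition \ref{structure}.

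\subsection{The proof of Theorem \ref{exist}}\label{existsec}
For $E$ in $\Omega$ and $J\ge1$, let $M_{E,J}$ be the image of $M$ in $\bigoplus_{0\le j<J}\hZ\otimes D_j(E)$. We first bound the extent to which the first $J$ twists constrain the next one.

\begin{lemma}\label{modulus}
There are natural numbers $N_{E,J}$ with $\log N_{E,J}\le J\log J+O_E(J)$ such that $M_{E,J+1}$ contains $0\oplus\dots\oplus0\oplus N_{E,J}(\hZ\otimes D_J(E))$.
\end{lemma}

\begin{proof}
The group $\kappa(\Gal(\cK/E))$ is open in $\hZ^\times$. For each $p$ we can therefore choose $h_p$ in $\Gal(\cK/E)$ such that $x_p:=\kappa_p(h_p)^{-1}$ has infinite order and, for almost all $p$, is a topological generator of $\ZZ_p^\times$. The element $\prod_{0\le j<J}(h_p-x_p^j)$ of $\ZZ_p[[G]]$ is killed by $\tw_{E,j}$ for $j<J$. Its image under $\tw_{E,J}$ is a scalar of valuation
\[ n_p:=\sum_{i=1}^Jv_p(x_p^i-1). \]
We take $N_{E,J}:=\prod_pp^{n_p}$.

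If $x_p$ is a generator, then $n_p=\sum_{k\ge0}\lfloor J/((p-1)p^k)\rfloor$. This is at most $Jp/(p-1)^2$, and it vanishes for $p>J+1$. For each of the finitely many remaining primes one has $v_p(x_p^i-1)\le v_p(i)+O_E(1)$, and so $n_p=O_E(J)$. The bound now follows from Mertens' estimate $\sum_{p\le J+1}(\log p)/p=\log J+O(1)$.
\end{proof}

By induction on $J$, the group $M_{E,J}$ is open in $\bigoplus_{j<J}\hZ\otimes D_j(E)$. Its intersection $L_{E,J}$ with $\bigoplus_{j<J}D_j(E)$ therefore satisfies $\hZ\otimes L_{E,J}=M_{E,J}$.

Let $E\subseteq E'$ and $J\le J'$. Since $\hZ$ is faithfully flat over $\ZZ$, the map $L_{E',J'}\to L_{E,J}$ is surjective. For the same reason, each of its fibres is dense in the corresponding fibre of $M_{E',J'}\to M_{E,J}$.

We consider only fields $E$ that contain $\mu_p$ for all $p$ in $\Sigma$. Call an element $x$ of $L_{E,J}$ \emph{good} if its component $x_0$ generates $\ZZ_p\otimes D_0(E)$ for all $p$ in $\Sigma$. We use two kinds of lifting.

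\subsubsection{Increasing the twist}\label{upj}
We claim that there is a constant $c_E$ such that every $x$ in $L_{E,J}$ has a lift to $L_{E,J+1}$ whose last component satisfies
\[ \log\|x_J(\chi)\|\le J\log J+c_EJ \]
for every character $\chi$ of $G_E$.

By Lemma \ref{modulus}, the last component of a lift can be changed by any element of $N_{E,J}D_J(E)$. Since $|G_E|$ multiplies the maximal order of $\QQ[G_E]$ into $\ZZ[G_E]$, this lattice contains $N_{E,J}|G_E|\bigoplus_\chi D_J(\chi)$. Here $\chi$ runs over the characters of $G_E$ up to Galois conjugacy. The covering radius of $D_J(\chi)$ is bounded independently of $J$, and the claim follows. Note that any such lift of a good element is good.

\subsubsection{Increasing the field}\label{upE}
We claim that a good element $x$ of $L_{E,J}$ has a good lift to $L_{E',J}$ whenever $E\subseteq E'$.

For $p$ in $\Sigma$, the $p$-part of $M_{E,J}$ is free of rank one over the image $A$ of $\ZZ_p[[G]]$ in $\prod_{j<J}\ZZ_p[G_E]$. Every maximal ideal of $A$ is defined by a homomorphism $\kappa_p^{-j}\psi:G\to\overline{\mathbb F}_p^\times$ with $\psi$ factoring through $G_E$. Since $\mu_p\subset E$, this homomorphism itself factors through $G_E$. As $x$ is good, it therefore generates the $p$-part of $M_{E,J}$.

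Units lift along surjections of finite commutative $\ZZ_p$-algebras. So $x$ has a lift to $M_{E',J}$ that is a generator at every $p$ in $\Sigma$. This is an open condition, and hence it is satisfied by some lift in $L_{E',J}$.

\subsubsection{}
Choose a cofinal chain $E_1\subset E_2\subset\cdots$ and integers $1<J_1<J_2<\cdots$ with $c_{E_n}\le(\log J_n)/n$. Start from a good element of $L_{E_1,J_1}$, which exists by density. Lift it to $L_{E_1,J_2}$ by repeated use of \S\ref{upj}, then to $L_{E_2,J_2}$ by \S\ref{upE}, then to $L_{E_2,J_3}$, and so on.

As $M$ is compact, these lifts are the images of one element $z$ of $M$. It is motivic, and it is primitive at each $p$ in $\Sigma$. If $\chi$ factors through $G_{E_n}$ and $j\ge J_n$, then $\log\|z_j(\chi)\|\le(1+1/n)j\log j$. This proves (i).

For (ii) we take $\Sigma$ empty and $E_1=E$, and start from any lift of the given element of $D_0(E)=L_{E,1}$. This completes the proof of Theorem \ref{exist}.

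\begin{remark}\label{trivial}
The proof uses only the formal properties in Proposition \ref{structure}. It therefore also applies with $M=\hZ[[G]]$, $D_j(E)=\ZZ[G_E]$ and $D_j(\chi)=\cO_\chi$.
\end{remark}

\section{Moments of adelic measures}

In this section we prove three rigidity results for sequences that satisfy the Kummer congruences at every prime. We then deduce Theorems \ref{arch} and \ref{arith}.

We fix a number field $F$ with ring of integers $\cO$, an integer $r\ge0$, and the progression $\mathcal J:=\{r,r+2,r+4,\dots\}$. By a $p$-adic measure we mean one with values in $\ZZ_p\otimes\cO$. We shall use the monic even polynomials
\[ P_i(x):=\prod_{t=0}^{i-1}(x^2-t^2)=\frac{(2i)!}{2}\left(\binom{x+i}{2i}+\binom{x+i-1}{2i}\right). \]
The second expression shows that
\begin{equation}\label{div}
2P_i(x)\in(2i)!\,\ZZ_p\qquad(x\in\ZZ_p).
\end{equation}

\subsection{Pairs of sequences in metrized lines}
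In the first result the lines $L_j$ are not trivialized, and nothing is assumed about how the local bases $w_j$ vary with $j$ or $p$. This is what allows Theorem \ref{arch} to be unconditional.

\begin{proposition}\label{pairs}
For $j$ in $\mathcal J$ let $a_j$ and $b_j$ be elements of a metrized line $L_j$, and suppose that $B_j:=\max(1,\|a_j\|,\|b_j\|)$ satisfies $\log B_j=o(j)$. Suppose also that for every prime $p$ there are $p$-adic measures $\mu$ and $\nu$ on $\ZZ_p^\times$, and bases $w_j$ of $\ZZ_p\otimes L_j$, such that
\[ a_j=\mu_jw_j,\quad b_j=\nu_jw_j,\qquad\text{where }\ \mu_j:=\int x^j\,d\mu,\quad \nu_j:=\int x^j\,d\nu. \]
Then there is a non-zero pair $(\alpha,\beta)$ in $F^2$ with $\alpha a_j+\beta b_j=0$ for all $j$ in $\mathcal J$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We show that for large $N$ there are binary quadratic forms $f_1,\dots,f_N$ over $F$, not all zero, such that
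\begin{equation}\label{relation}
\sum_{m=1}^Nm^jf_m(a_j,b_j)=0\qquad(j\in\mathcal J).
\end{equation}
Put $n:=3N$ and consider the vectors
\[ V_j:=(m^ja_j^2,\ m^ja_jb_j,\ m^jb_j^2)_{1\le m\le N}\in(L_j^{\otimes2})^n. \]
After choosing a basis of each $F\otimes_\cO L_j$ we can regard them as elements of $F^n$. If there is no relation (\ref{relation}), then they span $F^n$. In that case let $j_1<\dots<j_n$ be the indices $j$ for which $V_j$ is not in the span of the earlier vectors, and write $j_s=r+2i_s$. Then
\[ \delta:=\det(V_{j_1},\dots,V_{j_n})\in L:=\bigotimes_{s=1}^nL_{j_s}^{\otimes2} \]
is non-zero.

Fix $p$. Moments are multiplicative under multiplicative convolution. Hence there is a vector $\rho$ of $p$-adic measures on $\ZZ_p$ with $V_j=w_j^2\int x^j\,d\rho$ for all $j$. The difference
\[ \int x^rP_{i_s}(x)\,d\rho-\int x^{j_s}\,d\rho \]
is a linear combination of the vectors $\int x^j\,d\rho$ with $j$ in $\mathcal J$ and $j<j_s$. By the choice of the indices, it lies in the $(\QQ_p\otimes F)$-span of the vectors $\int x^{j_t}\,d\rho$ with $t<s$. It follows that
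\[ \delta=\det\Bigl(\int x^rP_{i_s}(x)\,d\rho\Bigr)_{1\le s\le n}\cdot\bigotimes_sw_{j_s}^2. \]
This holds for every $p$, and so (\ref{div}) shows that $2^n\delta$ belongs to $\prod_s(2i_s)!\cdot L$. By (\ref{liouville}),
\begin{equation}\label{compare}
\prod_s(2i_s)!\ \le\ 2^n\|\delta\|\ \le\ 2^nn!\prod_sN^{j_s}B_{j_s}^2.
\end{equation}

Put $T:=\sum_s2i_s$, so that $T\ge n(n-1)$. We have $\log t!\ge t\log(t/e)$, and this lower bound is convex in $t$. The logarithm of the left side of (\ref{compare}) is therefore at least $T\log((n-1)/e)$. Since $\log B_j=o(j)$ and $n\log n=o(T)$, the logarithm of the right side is $T\log N+o(T)$ as $N\to\infty$. Hence
\[ \log\frac{3N-1}{eN}\le o(1). \]
This is false for large $N$, because $3>e$.

\emph{Step 2.} Choose a relation (\ref{relation}) with as few non-zero forms as possible. We show that there is only one.

If not, there is a prime $p$ for which the indices $m$ with $f_m\ne0$ do not all have the same $p$-adic valuation. Let $k$ be the least of these valuations, and put
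\[ g(j):=\sum_{v_p(m)=k}(m/p^k)^jf_m(\mu_j,\nu_j)\in\QQ_p\otimes F. \]
The moments are bounded, so (\ref{relation}) shows that $g(j)\to0$ as $j\to\infty$ in $\mathcal J$. On the other hand, $x^{2(p-1)p^t}\to1$ uniformly on $\ZZ_p^\times$ as $t\to\infty$. Thus $g(j+2(p-1)p^t)\to g(j)$, and so $g$ vanishes on $\mathcal J$. The terms with $v_p(m)=k$ then form a shorter relation, which is a contradiction.

A single non-zero quadratic form therefore vanishes at every $(a_j,b_j)$. So the non-zero pairs $(a_j,b_j)$ define at most two points of $\mathbb P^1(F)$.

\emph{Step 3.} Put $[i,j]:=a_i\otimes b_j-b_i\otimes a_j\in L_i\otimes L_j$. We must show that all of these elements vanish.

Suppose that $[j,j']\ne0$. Choose odd primes $p$ and $q$ at which it generates $L_j\otimes L_{j'}$, with $q\equiv-1$ modulo $p-1$. Then $\gcd(p-1,q-1)=2$. Hence there is an $i$ in $\mathcal J$ with $i\equiv j$ modulo $p-1$ and $i\equiv j'$ modulo $q-1$.

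At $p$ one has $\mu_i\equiv\mu_j$ and $\nu_i\equiv\nu_j$ modulo $p$, and so $[i,j']$ is a generator at $p$. In the same way $[j,i]$ is a generator at $q$. The indices $i$, $j$ and $j'$ thus give three distinct points of $\mathbb P^1(F)$, contrary to Step 2.
\end{proof}

\subsection{Sequences of algebraic integers}
When the lines are trivialized, much faster growth can be allowed.

\begin{proposition}\label{hankel}
Let $(a_j)_{j\in\mathcal J}$ be a sequence in $\cO$. Suppose that for every prime $p$ there is a $p$-adic measure $\mu$ on $\ZZ_p^\times$ with $a_j=\int x^j\,d\mu$ for all $j$ in $\mathcal J$. Suppose also that $\log^+\|a_j\|\le\theta j\log j$ for some $\theta<1$ and all large $j$. Then the sequence is constant.
\end{proposition}

\begin{proof}
Put $c_i:=a_{r+2i}$ and $\delta_n:=\det(c_{i+k})_{0\le i,k<n}$. For each $p$, row and column operations give
\[ \delta_n=\det\Bigl(\int x^rP_i(x)P_k(x)\,d\mu\Bigr)_{0\le i,k<n}. \]
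By (\ref{div}), $4^n\delta_n$ is therefore divisible in $\cO$ by $\prod_{i<n}(2i)!^2$. The logarithm of this integer is $(2+o(1))n^2\log n$.

In each term of the expansion of $\det(a_{r+2i+2k})$ the subscripts have sum $2n^2+O(n)$, and each is $O(n)$. Thus $\log^+\|\delta_n\|\le(2\theta+o(1))n^2\log n$. By (\ref{liouville}), $\delta_n=0$ for all large $n$. Kronecker's criterion now shows that $C(t):=\sum_ic_it^i$ is a rational function. In particular, there is a non-zero polynomial $Q=\sum_kQ_ky^k$ over $F$ with $\sum_kQ_kc_{i+k}=0$ for all $i\ge0$.

Fix a prime $p$ and an embedding $\iota:\overline\QQ\to\overline\QQ_p$. Let $\rho$ be the push-forward of $x^r\iota(\mu)$ under $x\mapsto x^2$, so that $\iota(c_i)=\int y^i\,d\rho$. All moments of $\iota(Q)\rho$ vanish. As polynomials are dense in the continuous functions on $\ZZ_p$, this measure is zero. Hence $\rho$ is supported on the zeros of $\iota(Q)$, and so is a finite sum of point masses. This gives
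\[ \iota(C)(t)=\sum_s\frac{\gamma_s}{1-\beta_st}\qquad\text{with every }\beta_s\in(\ZZ_p^\times)^2. \]

Now let $\beta$ be the reciprocal of a pole of $C$. We have shown that every embedding $\iota$, for every $p$, sends $\beta$ into $(\ZZ_p^\times)^2$. All primes thus split completely in $\QQ(\beta)$, so $\beta$ is rational. It is a unit at every prime and a square in $\ZZ_3$, so $\beta=1$. Hence $C(t)=c_0/(1-t)$.
\end{proof}

\subsection{Sequences of units}
For units no growth condition is needed.

\begin{proposition}\label{units}
Suppose that $F$ is abelian over $\QQ$. Let $(u_j)_{j\ge0}$ be a sequence in $\cO^\times$ such that, for every prime $p$, one has $u_i\equiv u_j$ modulo $p\cO$ whenever $i\equiv j$ modulo $p-1$. Then the sequence takes only finitely many values.
\end{proposition}

\begin{proof}
We may assume that $F=\QQ(\mu_m)$ with $4\mid m$. Put $\Gamma:=\Gal(F/\QQ)$, and choose a prime $\ell\nmid m$ with $\ell\equiv1$ modulo $|\Gamma|$. By Dirichlet's unit theorem,
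\[ \ZZ_\ell\otimes\cO^\times=\bigoplus_\psi U_\psi, \]
where $\psi$ runs over the non-trivial even homomorphisms $\Gamma\to\ZZ_\ell^\times$ and each eigenspace $U_\psi$ is free of rank one.

Fix $\psi$ and $k\ge1$. We claim that for every natural number $N$ there is a prime $p$ such that
\begin{itemize}
\item[(a)] the map $U_\psi/\ell^k\to(\cO/p)^\times\otimes\ZZ/\ell^k$ is injective, and
\item[(b)] $\gcd(p-1,N)$ divides $m$.
\end{itemize}

Let $\varepsilon$ be a unit whose class in $\cO^\times\otimes\ZZ/\ell^k$ generates $U_\psi/\ell^k$. Put $F':=F(\mu_{\ell^k})$ and $F'':=F'(\varepsilon^{1/\ell^k})$. Since $F'/F$ is abelian and $\mu_\ell\not\subset F$, the unit $\varepsilon$ is not an $\ell$-th power in $F'$. So $W:=\Gal(F''/F')$ is cyclic of order $\ell^k$. The field $F''$ is Galois over $\QQ$, and $\Gal(F'/\QQ)$ acts on $W$ through $\kappa_\ell\psi^{-1}$. This character is non-trivial modulo $\ell$, and hence $F''\cap\QQ^{\rm ab}=F'$.

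Choose $\sigma$ in $\Gamma$ with $\psi(\sigma)\ne1$. Then choose $g$ in $\Gal(\overline\QQ/\QQ)$ such that
\[ g|_F=\sigma,\qquad\kappa_\ell(g)=\psi(\sigma),\qquad v_q(\kappa_q(g)-1)\le v_q(m)\ \text{ for all primes }q\mid N. \]
The last condition is automatic for $q=\ell$, since $\psi(\sigma)\not\equiv1$ modulo $\ell$. It can be arranged for the other primes because $m$ is even and $\sigma$ prescribes $\kappa_q(g)$ only modulo $q^{v_q(m)}$.

If $f$ is the order of $\sigma$, then $g^f$ fixes $F'$. Also $g$ centralizes $W$, because $\kappa_\ell(g)=\psi(\sigma)$. Since $\ell\nmid f$, we can multiply $g$ by an element of $\Gal(\overline\QQ/\QQ^{\rm ab})$ so that $g^f$ restricts to a generator of $W$.

By Chebotarev's theorem there is an unramified prime of $F''(\mu_N)$ whose Frobenius is the restriction of $g$. Let $\mathfrak p$ and $p$ be the primes of $F$ and $\QQ$ below it. Then $p\equiv\kappa(g)$ modulo $N$, which gives (b). The prime $\mathfrak p$ splits completely in $F'$ and its Frobenius $g^f$ generates $W$. So $\varepsilon$ has order $\ell^k$ in $(\cO/\mathfrak p)^\times\otimes\ZZ/\ell^k$, which gives (a). This proves the claim.

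Reduction modulo $p$ is $\Gamma$-equivariant. Hence (a) implies that the projection of the sequence $(u_j)$ to $U_\psi/\ell^k$ has period $p-1$. We apply the claim once to obtain $p$, and again with $N=p-1$ to obtain $p'$. The projection then has period $\gcd(p-1,p'-1)$, and so has period $m$.

This holds for all $\psi$ and $k$. Hence $u_{j+m}/u_j$ is a root of unity in $F$ for every $j$, and the result follows.
\end{proof}

\subsection{The proofs of Theorems \ref{arch} and \ref{arith}}
For $\lambda$ in $\hZ[[G]]$ and a character $\chi$, let $\mu$ be the push-forward under $\kappa_p^{-1}$ of the $p$-component of $\chi\lambda$. This is a $p$-adic measure on $\ZZ_p^\times$, and the $p$-component of $\lambda(\chi,j)$ is
\begin{equation}\label{moment}
\int_G\chi\kappa_p^{-j}\,d\lambda=\int_{\ZZ_p^\times}x^j\,d\mu.
\end{equation}

\subsubsection{}
To prove Theorem \ref{arch}, write $z$ and $z'$ as multiples of a basis of $M$. This basis need not be motivic, but its image $w_j$ in $\ZZ_p\otimes D_j(\chi)$ is a basis for every $p$ and $j$. By (\ref{moment}), Proposition \ref{pairs} applies with $L_j=D_j(\chi)$, $a_j=z_j(\chi)$ and $b_j=z'_j(\chi)$. This gives the theorem.

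\subsubsection{}
Let $\mathcal R$ be the subring of $\hZ[[G]]$ consisting of those $\lambda$ with $\tw_{E,j}(\lambda)\in\ZZ[G_E]$ for all $E$ and all $j\ge0$. Since $\QQ[G_E]\cap\hZ[G_E]=\ZZ[G_E]$, it is equivalent to require that $\lambda(\chi,j)\in\cO_\chi$ for all $\chi$ and $j$.

\begin{lemma}\label{support}
An element $\lambda$ of $\hZ[[G]]$ belongs to $\ZZ[[H]]$ if and only if it belongs to $\mathcal R$ and, for every $\chi$, the value $\lambda(\chi,j)$ depends only on the parity of $j$.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. Suppose that they hold. Taking $j=0$ shows that $\lambda$ is a $\ZZ$-valued measure. Its support $X$ is unchanged if we regard it as $\ZZ_p$-valued.

Comparing $j=0$ with $j=2$ gives $(\kappa_p^{-2}-1)\lambda=0$ for every $p$. So on $X$ each $\kappa_p$ is a continuous function with values in $\{\pm1\}$. Taking $j=1$ now shows that the $\ZZ$-valued measure $\kappa_p\lambda$ is independent of $p$. Hence $\kappa_p=\kappa_q$ on $X$ for all $p$ and $q$, which means that $X\subseteq H$.
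\end{proof}

We now prove Theorem \ref{arith}. As $z$ is primitive and motivic, each $z_{E,j}$ is a basis of $D_j(E)$. The motivic systems are therefore the elements $z'=\lambda z$ with $\lambda$ in $\mathcal R$, and the primitive ones are those with $\lambda$ in $\mathcal R^\times$.

If $\lambda$ belongs to $\mathcal R^\times$, then every $\lambda(\chi,j)$ is a unit of $\cO_\chi$. By (\ref{moment}) and Proposition \ref{units}, the sequence $(\lambda(\chi,j))_j$ takes finitely many values. By Proposition \ref{hankel} it is then constant on each parity class. So Lemma \ref{support} gives $\lambda\in\ZZ[[H]]$. The same applies to $\lambda^{-1}$, and hence $\mathcal R^\times=\ZZ[[H]]^\times$. If $\cK=K(\mu_\infty)$, then $|H|\le2$ and $\ZZ[H]^\times=\pm H$. This proves (i).

For (ii), note that $\prod_\sigma|z_j(\chi)|_\sigma=1$, since $z_j(\chi)$ is a basis. With $d:=[\QQ(\chi):\QQ]$ it follows that
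\[ \|\lambda(\chi,j)\|\le\|z'_j(\chi)\|\cdot\|z_j(\chi)\|^{d-1}. \]
If $e(z,\chi)=0$ and $e(z',\chi)<1$ for all $\chi$, then Proposition \ref{hankel} applies on each parity class, and Lemma \ref{support} gives $\lambda\in\ZZ[[H]]$. Conversely, if $\lambda$ belongs to $\ZZ[[H]]$, then $\lambda z$ is motivic and $\lambda(\chi,j)$ is bounded in $j$, so that $e(\lambda z,\chi)=0$. This completes the proof of Theorem \ref{arith}.

\section{The case $K=\QQ$}

In this section $\cK=\QQ^{\rm ab}$. We identify $G$ with $\hZ^\times$ through $\kappa$, so that $H=\{1,\tau\}$ with $\tau$ complex conjugation. We write $\Phi$ for the distribution $\zeta\mapsto1-\zeta$.

\subsection{}
We use two known results.

\begin{itemize}
\item[(A)] (Bullach, Burns, Daoud and Seo \cite{bbds}.) Every circular distribution has the form $f_0\Phi^\lambda$, where $f_0$ has finite order and $\lambda$ belongs to $\ZZ[[G]]$.
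\item[(B)] (Beilinson and Deligne; Huber and Wildeshaus \cite[\S9]{hw}.) The distribution $\Phi$ is motivic. If $\zeta$ has order $m$, then the regulator of $x_j(\Phi,\zeta)$ at an embedding $\iota$ is, up to a sign depending only on $j$,
\[ m^jj!\cdot\tfrac12\bigl(\Li_{j+1}(\iota\zeta)+(-1)^j\Li_{j+1}(\iota\zeta^{-1})\bigr). \]
\end{itemize}

A distribution of finite order has trivial twists. For $a$ in $G$, the substitution $\alpha\mapsto\alpha^a$ gives $s_{p,j}(\Phi^a,\zeta)=\kappa_p(a)^{-j}s_{p,j}(\Phi,\zeta^a)$. For $f=f_0\Phi^\lambda$ we therefore have
\begin{equation}\label{twistformula}
s_{p,j}(f,\zeta)=\tw_{\QQ(\zeta),j}(\lambda)\cdot s_{p,j}(\Phi,\zeta).
\end{equation}

\subsection{The proof of Theorem \ref{Qthm}(i)}
Write $f=f_0\Phi^\lambda$ as in (A), and fix a character $\chi$. Let $m$ be its conductor if $\chi\ne1$, and put $m:=2$ if $\chi=1$. Let $\zeta$ have order $m$.

Consider the integers $j\ge1$ with $\chi(-1)=(-1)^j$. By Borel's theorem, the $\chi$-component of $\QQ\otimes K_{2j+1}(\QQ(\zeta))$ has dimension one over $\QQ(\chi)$. By (B), the regulator of the $\chi$-component of $x_j(\Phi,\zeta)$ at an embedding $\sigma$ of $\QQ(\chi)$ has absolute value
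\[ m^jj!\,\Bigl|\sum_{a\in(\ZZ/m)^\times}\sigma\chi(a)^{-1}\Li_{j+1}(e^{2\pi ia/m})\Bigr|. \]
The sum is a Gauss sum times $L(\sigma\chi,j+1)$ if $\chi\ne1$, and it is $\Li_{j+1}(-1)$ if $\chi=1$. In both cases it is bounded away from zero.

The $\chi$-component of $x_j(f,\zeta)$ is therefore $a_j$ times that of $x_j(\Phi,\zeta)$, for an element $a_j$ of $\QQ(\chi)$ all of whose conjugates are $O(j!^{\theta-1})$. The Chern character is injective on $\QQ_p\otimes K_{2j+1}(\QQ(\zeta))$. So (\ref{twistformula}) shows that $a_j$ is equal to the $p$-component of $\lambda(\chi,j)$ for every $p$. In particular, $a_j$ belongs to $\cO_\chi$.

Since $\theta-1<1$, Proposition \ref{hankel} shows that $a_j$ is independent of $j$. If $\chi$ is even, then this constant is also equal to $\lambda(\chi,0)$, as one sees by taking $j=2(p-1)p^t$ in (\ref{moment}) and letting $t\to\infty$.

Now put $\lambda^+:=(1+\tau)\lambda$. Then $\lambda^+(\chi,j)$ is $2\lambda(\chi,j)$ if $\chi(-1)=(-1)^j$, and is zero otherwise. By Lemma \ref{support}, $\lambda^+$ belongs to $\ZZ[H]$. It is fixed by $\tau$, so $\lambda^+=n(1+\tau)$ for an integer $n$. It follows that
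\[ 2(\lambda-n)=(1-\tau)(\lambda-n). \]
Since $(1-\zeta)^{1-\tau}=-\zeta$, all values of $f/\Phi^n=f_0\Phi^{\lambda-n}$ are roots of unity. This proves (i).

\subsection{The proof of Theorem \ref{Qthm}(ii)}
By Remark \ref{trivial} there is an element $\lambda$ of $\mathcal R$ with $\|\lambda(\chi,j)\|\le j!^{1+o(1)}$ for each $\chi$, and whose image in $\ZZ[(\ZZ/7)^\times]$ is the group element $[2]$. Put $f:=\Phi^\lambda$.

By (\ref{twistformula}) and (B), the distribution $f$ is motivic, with
\[ x_j(f,\zeta)=\tw_{\QQ(\zeta),j}(\lambda)\cdot x_j(\Phi,\zeta). \]
By Fourier inversion the coefficients of $\tw_{\QQ(\zeta),j}(\lambda)$ are at most $j!^{1+o(1)}$ in absolute value. Hence $|x_j(f,\zeta)|\le j!^{2+o(1)}$.

Finally, let $\zeta$ have order $7$ and let $\chi$ be a cubic character of conductor $7$. The $\chi$-component of $1-\zeta$ is not torsion, since $L(\chi,1)\ne0$. If $f(\zeta)/(1-\zeta)^n$ were a root of unity, we would therefore have $\chi(2)=n$. This is impossible, because $\chi(2)$ is a primitive cube root of unity. This completes the proof of Theorem \ref{Qthm}.

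\end{document}
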